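\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{Frobenius type positivity and Nakano positivity are independent}
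\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. M. Sun asked whether $F^t$-ample vector bundles are Nakano positive, and whether Nakano positive vector bundles are $F^tGG$-ample. We show that both implications fail, in rank two, on a finite cover of every smooth complex projective variety of dimension at least two. The same examples apply to Arapura's $F$-ampleness and Hartshorne's $p$-ampleness, and we give analogous examples for dual Nakano positivity.

In the positive direction, we prove a Frobenius counterpart of the Demailly--Skoda theorem: if $\cE$ is an ample bundle of any rank on a variety of dimension $n\geq2$, then $\cE\otimes(\det\cE)^{n-1}$ is $F^t$-ample for all $t$. The exponent is optimal for surfaces, and its linear growth in $n$ is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\cE$ be a vector bundle on a smooth complex projective variety $X$. If the rank is greater than one, ampleness of $\cE$ does not force $H^i(X,\omega_X\otimes\cE)$ to vanish for all $i>0$. Two stronger conditions do. One is analytic, namely positivity of the curvature in the sense of Nakano. The other is arithmetic and concerns the Frobenius pullbacks of the reductions of $\cE$ modulo primes. It originates in the work of Hartshorne \cite{Ha1} and Gieseker \cite{Gi}, and was developed in characteristic zero by Arapura \cite{Ara} and Sun \cite{Sun}.

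We recall the arithmetic notions. Spread out the data over a finitely generated subring $A\subset\mathbb C$. For a closed point $s\in\Spec A$ of residue characteristic $p$, let $\cE_s^{(p^t)}$ be the $t$-th Frobenius pullback of $\cE_s$. The phrase ``for almost all $s$'' refers to the closed points of a nonempty open subset of $\Spec A$.
\begin{enumerate}
\item The \emph{$F^t$-amplitude} $\phi^t_a(\cE)$ is the least $c\geq0$ such that, for each vector bundle $\cF$, one has $H^i(X_s,\cF_s\otimes\cE_s^{(p^t)})=0$ for $i>c$ and almost all $s$. If it is zero, $\cE$ is \emph{$F^t$-ample}.
\item $\cE$ is \emph{$F^tGG$-ample} if, for each $\cF$, the bundle $\cF_s\otimes\cE_s^{(p^t)}$ is globally generated for almost all $s$.
\end{enumerate}
If one fixes $s$ and lets $t$ grow instead, these conditions become Arapura's $F$-ampleness, written $F^\infty$-ampleness in \cite{Sun}, and Hartshorne's $p$-ampleness.

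The two kinds of positivity run in parallel. Both agree with ampleness for line bundles and on curves (\cite{Um}, \cite[\S2]{Sun}). For a smooth projective morphism $f$ and an ample line bundle $\cL$, the bundle $f_*(\omega_f\otimes\cL)$ is Nakano positive by Berndtsson \cite{Ber} and $F^1GG$-ample by Sun \cite[Theorem 1.1]{Sun}. Both are stronger than ampleness: Gieseker \cite{Gi} found ample bundles that are not $p$-ample, and ample bundles need not even be Griffiths positive \cite{DX,OA}. Sun asked whether Nakano positivity lies between the two arithmetic notions.

\begin{question}[{\cite[Question 1.9]{Sun}}]\label{Q}
Is every $F^t$-ample bundle Nakano positive? Is every Nakano positive bundle $F^tGG$-ample?
\end{question}

The classical examples do not decide this. Gieseker's bundles and $T_{\PP^2}$ violate the vanishing above, so they are neither Nakano positive nor $F^t$-ample.

\subsection*{Main results}
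We answer both parts of Question \ref{Q} in the negative. The second implication fails in the following strong sense.

\begin{definition}
A vector bundle $\cN$ \emph{has no Frobenius sections} if for each vector bundle $\cF$ and almost all $s$ one has
$$H^0(X_s,\cF_s\otimes\cN_s^{(p^t)})=0\quad\text{for all }t\geq1.$$
\end{definition}

\begin{theorem}\label{A}
Every smooth complex projective variety of dimension at least two has a smooth finite cover carrying rank two bundles $\cN_1$ and $\cN_2$ with no Frobenius sections, such that
\begin{enumerate}
\item $\cN_1$ is Nakano positive;
\item $\cN_2$ is dual Nakano positive.
\end{enumerate}
In particular these bundles are not $F^tGG$-ample for any $t$, and almost all of their reductions fail to be $p$-ample.
\end{theorem}

\begin{theorem}\label{B}
Every smooth complex projective variety of dimension at least two has a smooth finite cover $X$ carrying bundles $\cE_1$ and $\cE_2$, of ranks two and four, which are $F^t$-ample for all $1\leq t\leq\infty$ and have the following properties. For every smooth finite cover $\pi:X'\to X$,
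\begin{enumerate}
\item $\pi^*\cE_1$ is not a direct summand of a Nakano semipositive bundle;
\item every morphism from a dual Nakano semipositive bundle to $\pi^*\cE_2$ is zero.
\end{enumerate}
In particular $\cE_1$ is not Nakano semipositive and $\cE_2$ is not dual Nakano semipositive.
\end{theorem}

The bundle $\cN_1$ is a twist of a Hodge bundle $\cQ$ pulled back from a compact ball quotient. The conjugate filtration, which underlies Sun's positivity theorem, also bounds the positivity of $\cQ$ from above: a small twist of $\cQ$ has no Frobenius sections once the twisting class is negative on the fibres of a fibration. A perturbation of the Hodge metric shows that some of these twists are nevertheless Nakano positive. Theorem \ref{B} is then deduced from Theorem \ref{A} by duality.

The comparison is restored by twisting with the determinant. Demailly and Skoda \cite{DS} proved that $\cE\otimes\det\cE$ is Nakano positive if $\cE$ is Griffiths positive, and Berndtsson \cite{Ber} extended this to ample $\cE$. We prove an arithmetic counterpart, with an exponent that depends only on the dimension.

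\begin{theorem}\label{C}
\leavevmode
\begin{enumerate}
\item Let $\cE$ be an ample vector bundle on a smooth complex projective variety of dimension $n\geq2$. For all $m\geq0$ and $l\geq1$,
$$\phi^1_a\big(\Sym^m\cE\otimes(\det\cE)^l\big)\leq\max\{0,n-l-1\}.$$
Hence $\Sym^m\cE\otimes(\det\cE)^{n-1}$ is $F^t$-ample for all $1\leq t\leq\infty$.
\item For each $l\geq1$ there is an ample rank two bundle $\cE$ in dimension $4l-2$ such that $\cE\otimes(\det\cE)^{l-1}$ is not $F^t$-ample for any integer $t\geq1$.
\end{enumerate}
\end{theorem}

The closest earlier estimate is Arapura's theorem that the Frobenius amplitude of an ample bundle is less than its rank \cite[Theorem 5]{Ara}; see also Litt \cite{Litt}, who uses the Cartier isomorphism for bounds of this kind. Determinant twists of similar size occur in the vanishing theorems of Demailly \cite{De1} and Manivel \cite{Ma} for Dolbeault cohomology. Like Manivel, we work with products of symmetric and exterior powers.

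\subsection*{Applications}
In characteristic $p$, a $p$-ample bundle becomes globally generated on a finite cover, namely a power of Frobenius. Applying Theorem \ref{B}(2) to the trivial bundle shows that this property does not pass to characteristic zero.

\begin{corollary}
There is an $F^\infty$-ample bundle on a complex projective surface which has no nonzero section on any smooth finite cover.
\end{corollary}

A bundle $\cE$ is \emph{$F^tGG$-semipositive} if there is a line bundle $\cM$ such that $\cM_s\otimes\cE_s^{(p^t)}$ is globally generated for almost all $s$. This property for $t$ implies it for all smaller values \cite[Proposition 2.3]{FS}, and the Hodge bundles of semistable morphisms have it for $t=1$ \cite[Theorem 1.1]{Sun}. The family used for Theorem \ref{A} shows that they need not have it for any $t\geq2$ (Proposition \ref{sharp}).

We do not determine the best exponent in Theorem \ref{C} for $n\geq3$. Our examples also leave the following open.

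\begin{question}
Is every $F^tGG$-ample bundle Griffiths positive?
\end{question}

\subsection*{Organization of the paper}
Section \ref{S2} collects formal properties of the arithmetic notions. Section \ref{S3} contains the perturbation result for semipositive metrics (Proposition \ref{perturb}). In Section \ref{S4} we describe the two semipositive bundles to which it is applied. Theorems \ref{A} and \ref{B} are proved in Section \ref{S5}, and Theorem \ref{C} in Section \ref{S6}.

\subsection*{Notation}
Varieties are smooth, connected and projective over $\mathbb C$, except for their reductions and for curves that are explicitly allowed to be singular. A finite cover is a finite surjective morphism of such varieties; it is flat. We often omit pullbacks from the notation. A model over $A$ is called a thickening. We enlarge $A$ freely (see \cite[Lemma 2.1 and Remark 2.5]{Sun}), so that smoothness, local freeness, exactness and ampleness of the finitely many objects under discussion persist. In particular, for almost all $s$ the characteristic $p$ exceeds any constant fixed beforehand.

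\section{Frobenius amplitude and Frobenius sections}\label{S2}
In this section we record the reductions used later. Throughout, $X$ is a variety of dimension $n$.

\begin{lemma}\label{Serre}
Let $\cE$ and $\cF$ be vector bundles on $X$, with $\cE$ ample. There is $N_0$ such that for almost all $s$ one has $H^i(X_s,\cF_s\otimes\Sym^N\cE_s)=0$ for all $i>0$ and $N\geq N_0$.
\end{lemma}
\begin{proof}
On a suitable thickening the tautological bundle on $\PP(\cE)$ is ample. Serre's theorem gives the vanishing over $A$ for $N\geq N_0$. An $A$-flat coherent sheaf without higher cohomology has no higher cohomology on the fibres.
\end{proof}

\begin{lemma}\label{allt}
An $F^1$-ample bundle $\cE$ is $F^t$-ample for all $1\leq t\leq\infty$.
\end{lemma}
\begin{proof}
Fix a very ample $\cO_X(1)$ and $c\geq1$ such that $\cO_X$ is $c$-regular. For almost all $s$, the sheaf $\cO_{X_s}$ is $c$-regular and $\cE_s^{(p)}$ is $(-nc)$-regular. By \cite[Corollary 3.2]{Ara} there is an exact sequence
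$$P_{n-1}\to\cdots\to P_0\to\cE_s^{(p)}\to0,$$
where $P_j$ is a sum of copies of $\cO_{X_s}(d_j)$ with $d_j\geq1$. Pull it back $t-1$ times by Frobenius and tensor with a given vector bundle. The terms coming from the $P_j$ have no higher cohomology once $p^{t-1}$ is large, so neither does the last term. By Lemma \ref{Serre} this applies to fixed $t\geq2$ and almost all $s$. It also applies to fixed $s$ and $t\gg0$.
\end{proof}

\begin{lemma}\label{functorial}
Let $\cE$ be a vector bundle on $X$, let $t\geq1$ be an integer, and let $\pi:X'\to X$ be a finite cover.
\begin{enumerate}
\item $\cE$ is $F^t$-ample if and only if $\pi^*\cE$ is. If $\cE$ has no Frobenius sections, then neither has $\pi^*\cE$.
\item If $\cE$ is $F^t$-ample, or has no Frobenius sections, then the same holds for $\cE\boxtimes\cO(1)$ on $X\times\PP^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a vector bundle $\cF$ on $X'$, the sheaf $\pi_*\cF$ is locally free. Also $\cO_X$ is a direct summand of $\pi_*\cO_{X'}$. Thus (1) follows from the projection formula. Every vector bundle on $X\times\PP^k$ has a left resolution by sums of line bundles $\cO_X(a)\boxtimes\cO(a)$, and is a subbundle of such a sum. It therefore suffices to test (2) on these line bundles, where it follows from the K\"unneth formula.
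\end{proof}

\begin{lemma}\label{covers}
\leavevmode
\begin{enumerate}
\item For a line bundle on $X$ and $k\geq1$, there is a finite cover on which the line bundle has a $k$-th root.
\item Let $X_1,X_2$ be varieties of dimension $n$ with ample $\mathbb Q$-divisors $H_1,H_2$. They have a common finite cover on which $H_1\equiv H_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the Bloch--Gieseker construction \cite[Theorem 4.1.10]{Laz}. For (2), choose $k$ with both $kH_i$ very ample, and finite maps $X_i\to\PP^n$ defined by sections of $kH_i$. After composing one of them with a general automorphism of $\PP^n$, the fibre product is smooth by Kleiman's transversality theorem. Take a connected component.
\end{proof}

\section{Perturbation of semipositive metrics}\label{S3}
In this section we show that a semipositive bundle which is ample along the fibres of a fibred surface becomes positive after an arbitrarily small twist from the base.

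\subsection{Curvature conventions}
It is convenient to describe a metric on $\cE$ by the dual metric $h$ on $\cE^*$. At a point $x$, take coordinates $z_i$ centred at $x$ and a holomorphic frame of $\cE^*$ which is \emph{normal}, meaning $h_{a\bar b}=\delta_{ab}+O(|z|^2)$. The curvature is encoded by the tensor
$$R(h)_{i\bar ja\bar b}=\partial_i\bar\partial_jh_{a\bar b}(x).$$
To any tensor $T$ of this type attach one of the two Hermitian forms
\begin{equation}\label{forms}
q_T(u)=\sum T_{i\bar ja\bar b}\,u_{ib}\overline{u_{ja}}
\qquad\text{or}\qquad
q_T(u)=\sum T_{i\bar ja\bar b}\,u_{ia}\overline{u_{jb}}.
\end{equation}
Both depend linearly on $T$ and involve no metric. The bundle $\cE$ is \emph{Nakano positive} if the first form of $R(h)$ is everywhere positive definite for some $h$, and \emph{dual Nakano positive} if the second is. Semipositivity is defined likewise. On a surface, Nakano's vanishing theorem \cite[Chapter VII, \S7]{De2} and Serre duality give
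\begin{align}
H^1(X,\cE^*)&=0\quad\text{if $\cE$ is Nakano positive},\label{N}\\
H^0(X,\Omega^1_X\otimes\cE^*)&=0\quad\text{if $\cE$ is dual Nakano positive}.\label{DN}
\end{align}

For the rest of the section fix one of the forms \eqref{forms}, and use the words \emph{positive} and \emph{semipositive} accordingly. For a $\mathbb Q$-divisor $\delta$, we call $\cE\langle\delta\rangle$ positive if $R(h)+\beta\otimes h$ is positive for some $h$ and some closed real $(1,1)$-form $\beta$ in the class $2\pi c_1(\delta)$. For integral $\delta$ this is positivity of $\cE(\delta)$. The condition is open in $\delta$.

Semipositivity is preserved by pullback, and the tensor product of a semipositive and a positive twisted bundle is positive. It follows that positivity is preserved by a finite cover $\pi$. Indeed, for $H$ ample and $\eta>0$ small, $\pi^*\cE\langle\pi^*\delta\rangle$ is the twist of the semipositive $\pi^*(\cE\langle\delta-\eta H\rangle)$ by the ample class $\eta\pi^*H$.

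In an arbitrary holomorphic frame, $R(h)_{i\bar j}=\partial_i\bar\partial_jh-(\partial_ih)h^{-1}(\bar\partial_jh)$. Hence for a smooth Hermitian form $k$ on $\cE^*$, not necessarily definite, we have uniformly on $X$
\begin{equation}\label{linear}
R(h+\tau k)=R(h)+\tau\dot R(k)+O(\tau^2),
\end{equation}
where $\dot R(k)_{i\bar ja\bar b}=\partial_i\bar\partial_jk_{a\bar b}(x)$ in a normal frame for $h$. The linear operator $\dot R$ commutes with pullback, and for a real function $\varphi$
\begin{equation}\label{scalar}
\dot R(\varphi h)=\varphi R(h)+\ddb\varphi\otimes h.
\end{equation}

\subsection{Twisting by a fibre}

\begin{proposition}\label{perturb}
Let $g:X\to\PP^1$ be a morphism from a surface whose fibres are reduced irreducible curves, possibly singular, and let $B$ be the class of a fibre. Let $\cE$ be a semipositive bundle whose pullback to the normalization of every fibre is ample. Then $\cE\langle\varepsilon B\rangle$ is positive for every rational $\varepsilon>0$.
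\end{proposition}
\begin{proof}
Let $h$ be a metric on $\cE^*$ with $R(h)$ semipositive. Represent $2\pi\varepsilon c_1(B)$ by the pullback $\beta$ of a positive form on $\PP^1$. The form $q_0$ attached to $R(h)+\beta\otimes h$ is semipositive. Let $\Sigma$ be the compact set of its null vectors of length one for some auxiliary metric. Each $u\in\Sigma$ satisfies $q_{R(h)}(u)=0$ and is \emph{vertical}: it is a sum of tensors $\xi\otimes v$ with $dg(\xi)=0$.

\smallskip
\noindent\textbf{Step 1}. For each fibre $Z$ there is a smooth Hermitian form $k_Z$ on $\cE^*$ such that $q_{\dot R(k_Z)}>0$ on the part of $\Sigma$ over $Z$.

\smallskip
Let $\nu:\widetilde Z\to Z$ be the normalization and $P$ the finite set of singular points of $Z$. An ample bundle on a smooth curve has a metric of positive curvature \cite{Um}; let $k_0$ be the dual of such a metric for $\nu^*\cE$. Then $k_0(v,v)$ is strictly subharmonic for each nonvanishing local holomorphic section $v$. Thus $\dot R(k_0)\geq\omega\otimes h$ on $\widetilde Z$ for some positive form $\omega$. By the Leibniz rule there is a constant $c$ such that for every smooth $\psi:\widetilde Z\to[0,1]$,
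$$\dot R(\psi k_0)\geq\lambda\otimes h,\qquad
\lambda=\big(\psi-c|d\psi|-c|\partial\bar\partial\psi|\big)\omega.$$

We can choose $\psi$ vanishing near $\nu^{-1}(P)$ with $\int\lambda>0$. To see this, fix a cutoff function $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\psi=\chi(\sigma\log|w|^2)$ in a coordinate $w$ at each point of $\nu^{-1}(P)$, and $\psi=1$ elsewhere. As $\sigma\to0^+$, the integrals of $1-\psi$, $|d\psi|$ and $|\partial\bar\partial\psi|$ tend to zero.

Take a smooth form $\lambda'\leq\lambda$ with positive integral. By the Poisson equation there is a smooth $\varphi_0$ with $\lambda'+\ddb\varphi_0>0$. Add to $\varphi_0$ a small positive multiple of $\log\|e\|^2$, where $e$ is a section of a Hermitian line bundle with divisor $\nu^{-1}(P)$. The result is a smooth function $\varphi_1$ on $Z\setminus P$ which tends to $-\infty$ at $P$ and satisfies $\lambda+\ddb\varphi_1>0$.

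Around the points of $P$ take small disjoint coordinate balls of $X$ on which $\psi=0$, and hence $\lambda=0$. There $\varphi_1$ is strictly subharmonic. Inside these balls replace $\varphi_1$ by the regularized maximum \cite[Chapter I, (5.18)]{De2} of $\varphi_1$ and $|z|^2-M$, with $M\gg0$. We obtain a function $\varphi$ on $Z$ which equals $|z|^2-M$ near $P$, is smooth on $Z\setminus P$, and satisfies $\lambda+\ddb\varphi>0$ there. Extend $\varphi$ and $\psi k_0$ smoothly to $X$, so that near $P$ they are $|z|^2-M$ and $0$. Put
$$k_Z=\psi k_0+\varphi h.$$

Let $u\in\Sigma$ lie over $x\in Z$. The term $\varphi R(h)$ of \eqref{scalar} vanishes on $u$. If $x\notin P$, then $u=\xi\otimes v$ with $\xi$ tangent to $Z$. So $q_{\dot R(k_Z)}(u)$ can be computed on $Z$, and it is positive because $\lambda+\ddb\varphi>0$. If $x\in P$, it is positive because $\varphi$ is strictly plurisubharmonic near $x$.

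\smallskip
\noindent\textbf{Step 2}. There is a smooth Hermitian form $k$ with $q_{\dot R(k)}>0$ on $\Sigma$.

\smallskip
As $\Sigma$ is compact, the inequality of Step 1 persists over a neighbourhood of $g(Z)$ in $\PP^1$. Choose finitely many such neighbourhoods covering $\PP^1$, with forms $k_\alpha$ and a subordinate partition of unity $\chi_\alpha$. Put $k=\sum(\chi_\alpha\circ g)k_\alpha$. The terms of $\dot R(k)$ involving derivatives of $\chi_\alpha\circ g$ contain a factor $dg$ or $d\bar g$, so they vanish on vertical tensors. Hence $q_{\dot R(k)}=\sum(\chi_\alpha\circ g)q_{\dot R(k_\alpha)}>0$ on $\Sigma$.

\smallskip
\noindent\textbf{Step 3}. The metric $h+\tau k$ works for small $\tau>0$.

\smallskip
By \eqref{linear}, the form attached to $R(h+\tau k)+\beta\otimes(h+\tau k)$ is $q_0+\tau q_1+O(\tau^2)$, where $q_1$ is attached to $\dot R(k)+\beta\otimes k$. The term $\beta\otimes k$ vanishes on vertical tensors. So $q_1$ has a positive lower bound on a neighbourhood of $\Sigma$ in the unit sphere bundle. Outside this neighbourhood $q_0$ has a positive lower bound. Since $q_0\geq0$ everywhere, the sum is positive for small $\tau$.
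\end{proof}

\section{Two semipositive bundles}\label{S4}
In this section we study the universal quotient bundle on $\PP^2$ and a Hodge bundle on a ball quotient. After one Frobenius pullback, the second has a presentation like the Euler sequence of the first.

\begin{proposition}\label{models}
For each of the two senses of positivity in \eqref{forms} there are a surface $S$, an ample line bundle $\cL=\cO_S(L)$, a very ample divisor $H$, a vector bundle $\cH$ and a rank two bundle $\cQ$ with the following properties.
\begin{enumerate}
\item $\cQ$ is semipositive.
\item For almost all $s$ there are a direct summand $\cV_s$ of $\cH_s$ and an exact sequence
\begin{equation}\label{Euler}
0\to\cL_s^{-p}\to\cV_s\to\cQ_s^{(p)}\to0.
\end{equation}
\item If $Z\in|H|$ is smooth or has a single node as its only singularity, then $Z$ is irreducible and the pullback of $\cQ$ to its normalization is ample.
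\end{enumerate}
In the Nakano case we have in addition $\cQ\otimes\cL\cong\Omega^1_S$.
\end{proposition}

In both cases we will choose $H$ with $H-K_S$ divisible by $2$. If $Z=Z_1+Z_2$, then $Z_1\cdot Z_2=H\cdot Z_1-Z_1^2$ is even by adjunction. As $Z$ is connected and has at most one node, this gives the irreducibility in (3). Write $\nu:\widetilde Z\to S$ for the normalization. To check ampleness we use Hartshorne's criterion \cite{Ha2}: a bundle on a smooth complex curve is ample if all its nonzero quotient bundles have positive degree. In both cases $\det\cQ$ will be ample, so only line bundle quotients need attention.

\begin{proof}[Proof in the dual Nakano case]
Take $S=\PP^2$, $\cL=\cO(1)$, $H=3L$, $\cH=\cO^{\oplus3}$ and $\cQ=T_{\PP^2}(-1)$. As a quotient of a trivial bundle, $\cQ$ is dual Nakano semipositive. The Frobenius pullback of the Euler sequence gives \eqref{Euler}. A line bundle quotient of $\nu^*\cQ$ of nonpositive degree is globally generated, hence trivial. By the Euler sequence it would give a nonzero linear form vanishing on the cubic $Z$, which is impossible.
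\end{proof}

\begin{proof}[Proof in the Nakano case]
We use one of Shimura's families of abelian varieties (\cite{Sh}; see also \cite[Chapter 9]{BL}). Let $K$ be the field of fifth roots of unity, and give $\cO_K^3$ the Hermitian form
$$\operatorname{diag}\big(1,1,-(1+\sqrt5)/2\big).$$
It has signature $(2,1)$ at one archimedean place and is definite at the other. The quotient $S$ of the ball $\mathbb B^2$ by a sufficiently small congruence subgroup of its special unitary group is therefore a smooth compact surface, with $K_S$ ample. It carries a polarized abelian scheme
\begin{equation}\label{family}
f:\mathcal A\to S
\end{equation}
of relative dimension six with an action of $\cO_K$. In particular $\mathcal A$ has an automorphism $\gamma$ of order five over $S$.

Let $\cH$ be the first relative de Rham cohomology bundle. It is the sum of four eigenbundles of $\gamma$. They are polarized complex variations of Hodge structure, with Hodge numbers $(h^{1,0},h^{0,1})$ equal to $(2,1)$, $(1,2)$, $(3,0)$ and $(0,3)$. Let $\zeta$ be the eigenvalue belonging to the first, and set
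$$\cQ=(f_*\Omega^1_{\mathcal A/S})_\zeta,\qquad \cL^{-1}=(R^1f_*\cO_{\mathcal A})_\zeta.$$
The period map of $\cH_\zeta$ is the standard open embedding of the ball into a projective plane. Hence the Kodaira--Spencer map
$$\theta:\cQ\to\Omega^1_S\otimes\cL^{-1}$$
is an isomorphism. Since $\cH_\zeta$ is flat, $c_1(\cQ)\equiv L$. Thus $K_S\equiv3L$ and $L$ is ample. By Griffiths' curvature formula \cite[Theorem 5.2]{Gr}, the Nakano form of the Hodge metric on $\cQ$ is
\begin{equation}\label{Hodge}
\sum_i\partial_i\otimes u_i\longmapsto\Big|\sum_i\theta(\partial_i)u_i\Big|^2.
\end{equation}
This proves (1).

For (2), take a thickening containing $\zeta$ and $1/5$. The conjugate filtration \cite[\S2.3]{Ka} is an exact sequence
\begin{equation}\label{conj}
0\to(R^1f_*\cO_{\mathcal A})_s^{(p)}\to\cH_s\to(f_*\Omega^1_{\mathcal A/S})_s^{(p)}\to0.
\end{equation}
It is functorial, hence $\gamma$-equivariant. If $\gamma$ acts on a bundle by a scalar, it acts on the Frobenius pullback by the $p$-th power of that scalar. Taking $\zeta^p$-eigenbundles in \eqref{conj} gives \eqref{Euler}, with $\cV_s=(\cH_{\zeta^p})_s$.

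For (3), let $H$ be a large odd multiple of $K_S$. The map $\nu$ is an immersion, and its normal bundle $N_\nu$ has degree at least $H^2-2>0$. The kernel of the surjection $\theta_Z:\nu^*\cQ\to\Omega^1_{\widetilde Z}\otimes\nu^*\cL^{-1}$ is $N_\nu^{-1}\otimes\nu^*\cL^{-1}$, so it has negative degree.

Suppose that $\nu^*\cQ$ has a line bundle quotient $\cM$ of nonpositive degree. Identify $\cM$ smoothly with the orthogonal complement of the kernel of $\nu^*\cQ\to\cM$. By \eqref{Hodge}, the curvature of $\cM$ is at least $|\theta_Z(e)|^2$, where $e$ is a unit vector in this complement. It follows that $\deg\cM=0$ and $\theta_Z(e)=0$ everywhere. Then $\ker\theta_Z\to\cM$ is an isomorphism, contradicting $\deg\ker\theta_Z<0$.
\end{proof}

Frobenius permutes the eigenbundles in \eqref{conj}. This is a familiar source of bundles whose reductions are not strongly semistable (see the survey \cite{La}), and here it has the following consequence.

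\begin{proposition}\label{sharp}
For the smooth morphism \eqref{family}, the bundle $R^5f_*\omega_{\mathcal A/S}$ is not $F^tGG$-semipositive for any $t\geq2$.
\end{proposition}
\begin{proof}
Duality and the polarization identify this bundle with $f_*\Omega^1_{\mathcal A/S}$. It has as a summand the eigenbundle $\cH_\xi$ with Hodge numbers $(3,0)$. Infinitely many primes satisfy $\xi^p=\zeta$, and for them \eqref{conj} gives $(\cH_\xi)_s^{(p)}\cong(\cH_\zeta)_s$. Thus $(\cH_\xi)_s^{(p^t)}$ has the quotient $\cL_s^{-p^{t-1}}$. For $t\geq2$ and $p$ large, a fixed twist of this line bundle has no sections.
\end{proof}

\section{Construction of the counterexamples}\label{S5}
In this section we prove Theorems \ref{A} and \ref{B}. We first construct the bundles on suitable surfaces.

\subsection{Positive bundles with no Frobenius sections}

\begin{theorem}\label{surfaceA}
For each of the two senses of positivity, there is a positive rank two bundle on a surface which has no Frobenius sections.
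\end{theorem}
\begin{proof}
Take the data of Proposition \ref{models}.

\smallskip
\noindent\textbf{Step 1}. We construct a fibred finite cover of $S$.

\smallskip
By the theory of Lefschetz pencils \cite[Expos\'e XVII]{SGA}, outside a closed subset of codimension at least two in $|H|$, every member is smooth or has a single node. Let $C\cong\PP^1$ be a general projective translate of a rational normal curve in $|H|$, and put
$$X_0=\{(x,Z)\in S\times C: x\in Z\}.$$
By Kleiman's theorem, $C$ avoids that closed subset and $X_0$ is smooth. It is connected, since the curves $Z$ are. No hyperplane of $|H|$ contains $C$, so $X_0\to S$ is finite and surjective. By Proposition \ref{models}(3), the morphism $X_0\to C$ and the pullback of $\cQ$ satisfy the hypotheses of Proposition \ref{perturb}. Let $B$ be the class of a fibre.

\smallskip
\noindent\textbf{Step 2}. We choose the twist.

\smallskip
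Take a rational $\varepsilon>0$ such that $L-\varepsilon B$ is ample on $X_0$. By Proposition \ref{perturb}, $\cQ\langle\varepsilon B\rangle$ is positive. Hence so is $\cQ\langle\varepsilon B-\eta L\rangle$ for a small rational $\eta>0$. By Lemma \ref{covers} there is a finite cover $X\to X_0$ with an integral divisor $D\equiv\varepsilon B-\eta L$. The bundle
$$\cN=\cQ\otimes\cO_X(D)$$
is positive. Moreover, since $B^2=0$,
$$L-D\ \text{is ample},\qquad D\cdot B=-\eta L\cdot B<0.$$

\smallskip
\noindent\textbf{Step 3}. The bundle $\cN$ has no Frobenius sections.

\smallskip
Let $\cF$ be a vector bundle on $X$. Pull \eqref{Euler} back to $X_s$, apply Frobenius $t-1$ times, and tensor with $\cF_s(p^tD)$. We obtain an exact sequence
$$H^0\big(\cF_s\otimes\cV_s^{(p^{t-1})}(p^tD)\big)\to
H^0\big(\cF_s\otimes\cN_s^{(p^t)}\big)\to
H^1\big(\cF_s(-p^t(L-D))\big).$$
By Serre duality and Lemma \ref{Serre}, the last group is zero for almost all $s$ and all $t\geq1$.

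Choose $m>0$ such that both $\cF$ and $\cH$ are subbundles of sums of copies of $\cL^m$. For almost all $s$, the bundle in the first group embeds in a sum of copies of $\cO_{X_s}(m(1+p^{t-1})L+p^tD)$. The intersection number of this divisor with the nef class $B$ is at most
$$p^{t-1}(2mL\cdot B+pD\cdot B).$$
This is negative once $p$ exceeds a bound independent of $t$. So the first group is zero as well.
\end{proof}

\subsection{$F^t$-ample bundles that are not semipositive}
Write $\cN_1$ and $\cN_2$ for the Nakano positive and the dual Nakano positive bundle of Theorem \ref{surfaceA}. By Serre duality, for each vector bundle $\cF$ and almost all $s$,
\begin{equation}\label{top}
H^2\big(\cF_s\otimes(\cN_i^*)_s^{(p)}\big)=0\qquad(i=1,2).
\end{equation}
By Lemma \ref{functorial} this remains true on finite covers.

\begin{theorem}\label{surfaceB}
There are $F^1$-ample bundles $\cE_1$ and $\cE_2$ on surfaces, of ranks two and four, with properties (1) and (2) of Theorem \ref{B} respectively.
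\end{theorem}
\begin{proof}
(1) Let $X$ be the surface carrying $\cN_1$. Choose an ample line bundle $\cM$ such that $\cN_1\otimes\cM$ is globally generated. It has rank two on a surface, so four general sections generate it. Dualizing gives an exact sequence of vector bundles
\begin{equation}\label{E1}
0\to\cN_1^*\to\cM^{\oplus4}\to\cE_1\to0.
\end{equation}
The middle term is $F^1$-ample. Together with \eqref{top}, the long exact sequence shows that $\cE_1$ is $F^1$-ample.

As $\cN_1\otimes\cM$ is ample, $\Hom(\cM,\cN_1^*)=0$. So \eqref{E1} does not split, and
$$H^1(X,\cE_1^*\otimes\cN_1^*)\neq0.$$
By the trace map, this group injects into the corresponding group on any finite cover $\pi:X'\to X$. If $\pi^*\cE_1$ were a summand of a Nakano semipositive bundle $\cW$, we would get $H^1(X',(\cW\otimes\pi^*\cN_1)^*)\neq0$. This contradicts \eqref{N}, because $\cW\otimes\pi^*\cN_1$ is Nakano positive.

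(2) On the surface carrying $\cN_2$, choose an ample divisor $G$ and a presentation
$$\cO(-m_1G)^{\oplus r_1}\to\cO(-m_0G)^{\oplus r_0}\to\cN_2^*\to0$$
with $m_0,m_1>0$. Now let $S,\cL,\cQ,\cH$ denote the \emph{ball quotient} data of Proposition \ref{models}. By Lemma \ref{covers} the two surfaces have a common finite cover $X$ on which $L\equiv(m_0+m_1)G$. There $\cL\otimes\cN_2^*$ is the cokernel of a map between sums of ample line bundles. Since $X$ is a surface, it is $F^1$-ample. Put
$$\cE_2=\cQ\otimes\cL\otimes\cN_2^*\cong\Omega^1_S\otimes\cN_2^*,$$
all factors being pulled back to $X$. From \eqref{Euler} we get
$$0\to(\cN_2^*)_s^{(p)}\to\cV_s\otimes(\cL\otimes\cN_2^*)_s^{(p)}\to(\cE_2)_s^{(p)}\to0.$$
Tensor this with $\cF_s$. The middle term becomes a summand of $(\cF\otimes\cH)_s\otimes(\cL\otimes\cN_2^*)_s^{(p)}$, so it has no higher cohomology for almost all $s$. By \eqref{top}, $\cE_2$ is $F^1$-ample.

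Let $\pi:X'\to X$ be a finite cover and $\cW$ a dual Nakano semipositive bundle on $X'$. The pullback of $\Omega^1_S$ is a subsheaf of $\Omega^1_{X'}$. Therefore
$$\Hom(\cW,\pi^*\cE_2)\subset H^0\big(X',\Omega^1_{X'}\otimes(\cW\otimes\pi^*\cN_2)^*\big),$$
and the right side is zero by \eqref{DN}.
\end{proof}

\subsection{Arbitrary varieties}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
All the properties in Theorems \ref{surfaceA} and \ref{surfaceB} persist on finite covers. By Lemma \ref{covers} we may assume that the four bundles live on one surface $T$. Let $Y$ be a variety of dimension $n\geq2$, and let $X$ be a common finite cover of $Y$ and $T\times\PP^{n-2}$. Pull back $\cN_i\boxtimes\cO(1)$ and $\cE_i\boxtimes\cO(1)$ to $X$.

The first two bundles are positive in their respective senses, since the curvature of the external product is block diagonal and the cover is finite. They have no Frobenius sections by Lemma \ref{functorial}. The other two are $F^t$-ample for all $t$ by Lemmas \ref{functorial} and \ref{allt}. Finally, let $X'\to X$ be a finite cover. Each component of a general fibre of $X'\to\PP^{n-2}$ is a smooth finite cover of $T$. Properties (1) and (2) of Theorem \ref{B} follow by restricting to these components and applying Theorem \ref{surfaceB}.
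\end{proof}

\section{Determinant twists}\label{S6}
In this section we prove Theorem \ref{C}.

\subsection{The bound on the amplitude}
Let $\cE$ be an ample bundle of rank $r$ on a variety $X$ of dimension $n$. For an integer $a$ put $a^-=\max\{0,-a\}$ and
$$T^a=\begin{cases}\Sym^a\cE,&a\geq0,\\ \bigwedge^{-a}\cE^*,&a<0.\end{cases}$$
For $a\geq-r$, let $K_a$ be the part of weight $p(r+a)$ of the de Rham complex of the algebra $\Sym\cE_s$ over $\cO_{X_s}$. It is an $\cO_{X_s}$-linear complex, which we place in degrees $-r,\dots,0$:
$$K_a^{\,i-r}={\textstyle\bigwedge^i}\cE_s\otimes\Sym^{p(r+a)-i}\cE_s.$$
The Cartier isomorphism \cite[\S2.1]{Ka} for the total space of $\cE_s^*$ over $X_s$ computes its cohomology sheaves:
$$\mathcal H^{-j}(K_a)\cong\big({\textstyle\bigwedge^{r-j}}\cE\otimes\Sym^{a+j}\cE\big)_s^{(p)}.$$
Equivalently,
\begin{equation}\label{Cartier}
\mathcal H^{-j}(K_a)\cong\begin{cases}
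0,&j<a^-,\\
(\det\cE\otimes T^a)_s^{(p)},&j=a^-,\\
(\det\cE\otimes T^{-j}\otimes T^{a+j})_s^{(p)},&j>a^-.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Put $c=\max\{0,n-l-1\}$. For a tuple $\mathbf a=(a_1,\dots,a_k)$ of integers $a_i\geq-r$, set
$$b(\mathbf a)=\sum a_i^-,\qquad
\cW_{\mathbf a}=T^{a_1}\otimes\cdots\otimes T^{a_k}\otimes(\det\cE)^l.$$
Call $\mathbf a$ \emph{admissible} if $\sum a_i=m$ and $1\leq k\leq b(\mathbf a)+1$.

\begin{claim}
For admissible $\mathbf a$ we have $\phi^1_a(\cW_{\mathbf a})\leq b(\mathbf a)+c+1$. If $b(\mathbf a)<l$, then $\phi^1_a(\cW_{\mathbf a})\leq b(\mathbf a)+c$.
\end{claim}

The case $\mathbf a=(m)$, together with Lemma \ref{allt}, is the assertion of the theorem. We prove the claim by descending induction on $b=b(\mathbf a)$. If $b\geq l$, then $b+c+1\geq n$ and there is nothing to prove.

Suppose $b<l$, so that $k\leq l$. Fix a vector bundle $\cF$ and consider the complex
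$$K=\cF_s\otimes K_{a_1}\otimes\cdots\otimes K_{a_k}\otimes(\det\cE_s)^{p(l-k)},$$
which lies in nonpositive degrees. Each of its terms is a sum of direct summands of bundles of the form
$$\cF'_s\otimes\Sym^N(\cE^{\oplus k}\oplus\det\cE)_s.$$
Here $\cF'$ is one of the finitely many products of $\cF$ with $k$ exterior powers of $\cE$, and
$$N\geq p(kr+m+l-k)-kr\geq p-kr.$$
By Lemma \ref{Serre} these terms have no higher cohomology for almost all $s$. Hence
\begin{equation}\label{hyper}
\mathbb H^i(X_s,K)=0\quad\text{for }i>0.
\end{equation}

The sheaves in \eqref{Cartier} are locally free, so the K\"unneth formula applies. It shows that $K$ has no cohomology sheaves in degrees above $-b$, and that
$$\mathcal H^{-b}(K)\cong\cF_s\otimes(\cW_{\mathbf a})_s^{(p)}.$$
For $j\geq1$, the sheaf $\mathcal H^{-b-j}(K)$ is a sum of bundles $\cF_s\otimes(\cW_{\mathbf a'})_s^{(p)}$, indexed by the decompositions $j=\sum j_i$ with $0\leq j_i\leq r-a_i^-$. The tuple $\mathbf a'$ is obtained by replacing each entry $a_i$ having $j_i>0$ with the pair
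$$(-a_i^--j_i,\ a_i+a_i^-+j_i).$$
This preserves the sum of the entries, increases $b$ by $j$, and increases the length by at most $j$. So $\mathbf a'$ is admissible, and by induction
\begin{equation}\label{lower}
H^q\big(X_s,\mathcal H^{-b-j}(K)\big)=0\quad\text{for }q>b+j+c+1
\end{equation}
and almost all $s$.

Let $i>b+c$. Truncating $K$ gives an exact sequence
$$\mathbb H^{i-b}(K)\to H^i\big(\mathcal H^{-b}(K)\big)\to\mathbb H^{i-b+1}(\tau_{<-b}K).$$
The left group vanishes by \eqref{hyper}. The right group has a filtration by subquotients of the groups $H^{i+j+1}(\mathcal H^{-b-j}(K))$ with $j\geq1$, which vanish by \eqref{lower}. So the middle group vanishes for almost all $s$. This proves the claim.
\end{proof}

\subsection{Linear growth is necessary}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $G$ be the Grassmannian of rank two quotients of $\mathbb C^{2l+1}$, with universal subbundle $\mathcal S$ and quotient bundle $\mathcal U$. It has dimension $4l-2$. Write $\mathbb S_\lambda$ for Schur functors. Since $\Omega^1_G=\mathcal U^*\otimes\mathcal S$, the Cauchy formula shows that $\Omega_G^{3l-1}$ has the summand $\mathbb S_{(2l-1,l)}\mathcal U^*\otimes\mathbb S_{(2^l,1^{l-1})}\mathcal S$. Hence $\Omega_G^{3l-1}\otimes\mathcal U\otimes(\det\mathcal U)^l$ has the summand
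$$\mathbb S_{(1,1-l)}\mathcal U\otimes\mathbb S_{(2^l,1^{l-1})}\mathcal S.$$
Adding $(2l,2l-1,\dots,0)$ to its weight gives
$$(2l+1,\ l;\ \ 2l,\dots,l+1,\ l-1,\dots,1).$$
The entries are distinct, and exactly $l$ pairs are out of decreasing order. By Bott's theorem \cite[Corollary 4.1.9]{We},
$$H^l\big(G,\Omega_G^{3l-1}\otimes\mathcal U\otimes(\det\mathcal U)^l\big)\neq0.$$
An $F^t$-ample bundle $\cW$ satisfies $H^i(G,\Omega^j_G\otimes\cW)=0$ for $i+j>\dim G$ \cite[Theorem 2.17]{Sun}. As $l+(3l-1)>4l-2$, the bundle $\mathcal U\otimes(\det\mathcal U)^l$ is not $F^t$-ample.

Take a finite cover $\pi:X\to G$ and a line bundle $\cM$ with $\cM^{2l-1}\cong\pi^*\det\mathcal U$. Then $\cE=\pi^*\mathcal U\otimes\cM$ is ample, and
$$\cE\otimes(\det\cE)^{l-1}\cong\pi^*\big(\mathcal U\otimes(\det\mathcal U)^l\big).$$
This is not $F^t$-ample by Lemma \ref{functorial}.
\end{proof}

\end{document}
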